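\documentclass[onecolumn,pra]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\X}{\mathbb{X}}

\begin{document}

\title{Universality of Lindblad Rate Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindblad rate equations describe a non-Markovian system through finitely many auxiliary matrices coupled by constant, positive semidefinite rate matrices. The known derivations give sufficient conditions for an environment to have such a description. We obtain a converse for all dynamics with a finite-dimensional linear memory, which include every finite composite environment. Their multitime statistics have classical memory if and only if, after adding arbitrarily weak noise of a specified form, they coincide exactly and at all times with those of a Lindblad rate equation. Outside a set of generators of measure zero, no noise is needed. As a consequence, each composite environment has a sharp noise threshold between quantum memory and an exact rate equation. We also characterize closed environments, quantum random walks, and the attainable solution maps. A dephasing environment shows that the exceptional set is not empty. A depolarizing reservoir illustrates that, for relaxing unital qubit maps with rational Laplace transform, strict complete positivity suffices.
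\end{abstract}

\maketitle

\section{Introduction}

An open quantum system without memory obeys a Lindblad equation \cite{book}. Budini \cite{budini} gave a simple way of adding memory while keeping complete positivity. The system state is a sum $\rho_S=\sum_R\tilde\rho_R$ of auxiliary matrices, which start from $\tilde\rho_R(0)=P_R\rho_S(0)$ and evolve as ($\hbar=1$)
\begin{equation}
\frac{d\tilde\rho_R}{dt}=-i[H_R,\tilde\rho_R]+\sum_{R'}\Big(F_{RR'}[\tilde\rho_{R'}]-\{D_{R'R},\tilde\rho_R\}_+\Big).
\label{LRE}
\end{equation}
Here $F_{RR'}[\bullet]=\sum a_{RR'}^{\alpha\beta}V_\alpha\bullet V_\beta^\dagger$ and $D_{RR'}=\frac12\sum a_{RR'}^{\alpha\beta}V_\beta^\dagger V_\alpha$, with $\{V_\alpha\}$ an operator basis. We reserve the name \emph{Lindblad rate equation} for the case in which the labels $R$ are finite in number, the $P_R$ are probabilities, and the matrices $a_{RR'}$ are constant and positive semidefinite.

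Ref.~\cite{budini} showed that these conditions guarantee a completely positive solution map. It also derived Eq.~(\ref{LRE}) from composite environments, under the assumption that the populations and coherences of the mediating degrees of freedom decouple. Breuer \cite{breuer} obtained the same structure from semigroups that preserve block-diagonal states. It is now understood as the Markovian evolution of a hybrid quantum-classical system \cite{blanchard,oppenheim,barchielli}. In that setting the positivity of the rate matrices is also necessary, but the classical labels are given in advance. This leaves open whether a given dynamics can be put in the form of Eq.~(\ref{LRE}) with \emph{some} choice of labels.

A separate line of work defines classical memory from observations of the system alone, both for multitime statistics \cite{giarmatzi,taranto} and for solution maps \cite{backer}. These definitions concern finitely many times. The simulating device may be redesigned for each set of times, and its size may grow without bound. Sufficient conditions on Hamiltonians were found in Ref.~\cite{goswami}, where their necessity was conjectured. Classical memory need not be finite: Gaussian dephasing fields admit finite approximations on bounded time windows, but no exact finite model \cite{wang}. Even a classical process with a finite-dimensional linear description may have no finite hidden Markov model \cite{monras,fanizza}.

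Our aim is to show that, in spite of these obstructions, classical memory and Eq.~(\ref{LRE}) are essentially the same property. We consider \emph{linear models} $(\M,P)$,
\begin{equation}
\frac{d|\tilde\rho)}{dt}=\M|\tilde\rho),\qquad |\tilde\rho(0))=\rho_S(0)\otimes|P),\qquad \rho_S=(1|\tilde\rho).
\label{linear}
\end{equation}
The system has finite dimension $d\ge2$. The memory is a real vector space $\mathcal V$ of finite dimension $r$, with a distinguished covector $(1|$. We assume only that $\M$ preserves Hermiticity and trace, $\Tr\,(1|\M=0$, and that $P$ is normalized, $(1|P)=1$. This covers Eq.~(\ref{LRE}) with rate matrices of arbitrary sign. It also covers every Lindblad evolution of the system together with a finite quantum system $U$. In that case $\mathcal V$ consists of the Hermitian operators of $U$, and $(1|=\Tr_U$.

Two models are \emph{equivalent} if all their multitime statistics agree. Every model is equivalent to a minimal one (precise definitions are in Sec.~\ref{defs}). For a normalized vector $\pi$ we put
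\begin{equation}
\M_\gamma=\M+\gamma(\K_\pi-1),\qquad \K_\pi=\mathcal D\otimes|\pi)(1|,\qquad \mathcal D[\rho]=\Tr(\rho)\,I/d .
\label{noise}
\end{equation}
The added term depolarizes the system and resets the memory at rate $\gamma$. Our main result is the following.

\begin{theorem}\label{main}
(a) Let $(\M,P)$ be minimal, and let $\pi$ be given by Eq.~(\ref{pi}). The model has classical memory if and only if, for every $\gamma>0$, $(\M_\gamma,P)$ is equivalent to a Lindblad rate equation.

(b) Fix $d$, $\mathcal V$, $(1|$ and $P$. For all $\M$ outside a nowhere dense set of Lebesgue measure zero, $(\M,P)$ has classical memory if and only if it is itself equivalent to a Lindblad rate equation.
\end{theorem}

The equivalence is exact on the whole time axis, and it uses no weak coupling or symmetry assumption. We borrow three standard tools: uniformization of Markov chains \cite{jensen}, the separability of operators close to the identity \cite{ball}, and the minimal realizations and invariant polytopes of classical realization theory \cite{dharma,ocinneide,monras}.

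Section II proves Theorem~\ref{main} and applies it to composite environments and quantum random walks. Section III treats the case in which only the solution map is prescribed, and works out two examples. Section IV contains the conclusions.

\section{Exact derivation}

\subsection{Linear models and classical memory}\label{defs}

Let $\mathfrak H$ be the real algebra of Hermiticity-preserving superoperators of the system, so that $\M\in\mathfrak H\otimes\mathrm{End}\,\mathcal V$. We write $\star$ for the product that is a tensor product on $\mathfrak H$ and a matrix product on $\mathcal V$. All experiments with interventions separated by intervals $\tau_1,\dots,\tau_n$ are described by the process tensor \cite{comb}
\begin{equation}
\Upsilon^P(\tau_1,\dots,\tau_n)=(1|e^{\tau_n\M}\star\cdots\star e^{\tau_1\M}|P)\in\mathfrak H^{\otimes n}.
\label{tensor}
\end{equation}
Equivalence means equality of all these tensors. Composing two adjacent factors merges the corresponding intervals.

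An \emph{instrument} is a finite family of completely positive maps whose sum preserves the trace. Following Refs.~\cite{giarmatzi,taranto}, let $\mathsf C_n$ be the set of tensors
\begin{equation}
\sum_x\mathcal I_x,\qquad \mathcal I_x=\mathcal I_{x_n|x_1\dots x_{n-1}}\otimes\cdots\otimes\mathcal I_{x_2|x_1}\otimes\mathcal I_{x_1},
\label{tree}
\end{equation}
where each history of outcomes selects the next instrument. A model has \emph{classical memory} if $\Upsilon^P(\tau_1,\dots,\tau_n)\in\mathsf C_n$ for all $n$ and all intervals. We need four elementary facts.

\emph{(i) Tomography.} Take an informationally complete measurement $\{E_i\}$ and $d^2$ linearly independent states $\varsigma_l$. The functionals $\phi_\mu(\mathcal A)=d^{-2}\Tr(E_i\mathcal A[\varsigma_l])$, with $\mu=(i,l)$, span $\mathfrak H^*$ and are nonnegative on completely positive maps. Their sum $\bar\phi$ equals one on trace-preserving maps. Applied to the latest factor of Eq.~(\ref{tensor}) or Eq.~(\ref{tree}), $\bar\phi$ deletes the last interval.

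We write $\phi(\M)$ for the matrix on $\mathcal V$ obtained by applying a functional $\phi$ to the system part. By differentiating Eq.~(\ref{tensor}), and conversely by expanding its exponentials, two models are equivalent exactly when they have the same moments
\begin{equation}
(1|\phi_{\mu_n}(\M)\cdots\phi_{\mu_1}(\M)|P).
\label{moments}
\end{equation}

\emph{(ii) Compactness.} Consider the products $W\otimes\mathcal I$ with $W\in\mathsf C_{n-1}$, $\mathcal I$ completely positive, and $\Tr\,\mathcal I[I]=d$. The set $\mathsf C_n$ is the part of their convex hull in which the marginal on the first interval preserves the trace. By induction and Carath\'eodory's theorem, $\mathsf C_n$ is compact, convex and semialgebraic. Thus classical memory is preserved under limits. Every Lindblad rate equation has classical memory, because each column of its propagator is an instrument.

\emph{(iii) Minimality.} Let $\mathfrak A$ be the unital algebra generated by the $\phi_\mu(\M)$. The model is \emph{observable} if $(1|\mathfrak A=\mathcal V^*$, and \emph{minimal} if in addition $\mathfrak A|P)=\mathcal V$. Restricting to $\mathfrak A|P)$ and taking the quotient by $\{v:(1|\mathfrak A|v)=0\}$ makes any model minimal without changing Eq.~(\ref{tensor}). Fix $s>0$ so small that $s\M$ is the logarithmic power series of $e^{s\M}$. Then the matrices
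\begin{equation}
G_\mu=\phi_\mu(e^{s\M})
\end{equation}
generate the same algebra $\mathfrak A$. They satisfy $\sum_\mu(1|G_\mu=(1|$.

\emph{(iv) Machines.} A \emph{machine} consists of a finite set of labels, an initial distribution $P'$, and a matrix $\mathbb J=(\mathcal J_{RR'})$ whose columns are instruments. For $\delta>0$, the generator $(\mathbb J-1)/\delta$ defines a Lindblad rate equation, with $H_R=0$ and $F_{RR'}=\mathcal J_{RR'}/\delta$. For any generator,
\begin{equation}
e^{\tau\M}=e^{-\tau/\delta}\sum_{n\ge0}\frac{(\tau/\delta)^n}{n!}(1+\delta\M)^n .
\label{poisson}
\end{equation}
Ordinary powers follow from $\star$ powers by composing factors. Hence this rate equation is equivalent to $(\M,P)$ whenever
\begin{equation}
(1|\mathbb J^{\star n}|P')=(1|(1+\delta\M)^{\star n}|P)\quad\text{for all }n.
\label{match}
\end{equation}

\subsection{Construction of the rate equation}\label{construction}

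Let $\mathsf S(\M)$ be the set of normalized vectors $v$ for which $(\M,v)$ has classical memory. By (ii) it is closed and convex. Its interior is taken within the hyperplane $(1|v)=1$.

\begin{proposition}
Let $P\in\mathsf S(\M)$, and let $\pi$ be an interior point of $\mathsf S(\M)$. Then $(\M_\gamma,P)$ is equivalent to a Lindblad rate equation for every $\gamma>0$.
\end{proposition}

The decompositions in Eq.~(\ref{tree}) cover only finitely many steps, whereas the time between resets is unbounded. Truncating the long stretches would introduce an error. We avoid this error by noting that every operation close to a reset can be performed classically. A long stretch without resets can then be absorbed exactly into the stretches that contain one.

We may assume that the model is observable. Indeed, $\K_\pi$ annihilates the subspace divided out in (iii), and the quotient map sends interior points to interior points. Below, $\|\cdot\|$ is any fixed norm.

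\emph{Step 1: operations close to a reset.} Choose affinely independent $v_1,\dots,v_r\in\mathsf S(\M)$ with barycenter $\pi$, and put $v_0=P$. The vectors $v_1,\dots,v_r$ form a basis of $\mathcal V$, whose dual basis satisfies $\sum_j(v^j|=(1|$. For words $\bm\mu$ of length $r$ define
\begin{equation}
(f_{\bm\mu}|=(1|G_{\mu_r}\cdots G_{\mu_1},\qquad\text{so that}\qquad\sum_{\bm\mu}(f_{\bm\mu}|=(1| .
\end{equation}
Summing over the leftmost index shortens a word. The spans of the words of length $m$ therefore increase with $m$, and they become constant within $r$ steps. By observability the $(f_{\bm\mu}|$ span $\mathcal V^*$, so there are vectors $g_{\bm\mu}$ with $\sum_{\bm\mu}|g_{\bm\mu})(f_{\bm\mu}|=1$.

We call $\X$ a \emph{cut} if
\begin{equation}
\X=\sum_{j=1}^r\sum_{\bm\mu}\mathcal X_{j\bm\mu}\otimes|v_j)(f_{\bm\mu}|,
\label{cut}
\end{equation}
where $\{\mathcal X_{j\bm\mu}\}_j$ is an instrument for each $\bm\mu$. Suppose that $\X$ preserves the trace, so that $\Tr\,(1|(\X-\K_\pi)=0$. Then Eq.~(\ref{cut}) holds with
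\begin{equation}
\mathcal X_{j\bm\mu}=\mathcal D/r+(v^j|(\X-\K_\pi)|g_{\bm\mu}),
\label{cutmaps}
\end{equation}
and $\sum_j\mathcal X_{j\bm\mu}$ preserves the trace. The Choi matrix of $\mathcal D$ is positive definite. Hence there is an $\eta>0$ such that every trace-preserving $\X$ with $\|\X-\K_\pi\|\le\eta$ is a cut.

\emph{Step 2: exact discretization.} For a large integer $k$ put $\delta=s/k$, $\epsilon=\gamma\delta<1$ and $\UU=e^{\delta\M}$. Direct substitution gives
\begin{equation}
1+\delta\M_\gamma=(1-\epsilon)\UU+\epsilon\X_0,\qquad
\X_0=\K_\pi+\delta\M-\frac{1-\epsilon}{\gamma\delta}\big(e^{\delta\M}-1-\delta\M\big).
\label{euler}
\end{equation}
The operator $\X_0$ preserves the trace and tends to $\K_\pi$ as $k\to\infty$. Since $\eta$ does not depend on $k$, we can fix $k$ so that $\|\X_0-\K_\pi\|\le\eta/2$.

\emph{Step 3: a cut in every block.} By Eq.~(\ref{euler}), $(1+\delta\M_\gamma)^{\star N}$ is a convex combination of words of length $N$ in the letters $\UU$ and $\X_0$. The only word without a cut is $\UU^{\star N}$, of weight $(1-\epsilon)^N$. Divide it into $N$ equal parts. Add the $i$th part to the word whose only $\X_0$ is at position $i$, which has weight $\epsilon(1-\epsilon)^{N-1}$. These two words differ at a single position, so by multilinearity their sum is again one word. Its weight is $(1-\epsilon)^{N-1}[\epsilon+(1-\epsilon)/N]$, and its $i$th letter is
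\begin{equation}
\X_1=(1-\theta)\X_0+\theta\UU,\qquad\theta=\frac{1-\epsilon}{1-\epsilon+N\epsilon}.
\end{equation}
Fix $N$ so large that $\theta\|\UU-\K_\pi\|\le\eta/2$. Then $\X_1$ is also a cut, and
\begin{equation}
(1+\delta\M_\gamma)^{\star N}=\sum_wp(w)\,w_N\star\cdots\star w_1 .
\label{blocks}
\end{equation}
Here $p$ is a probability distribution on words in $\UU,\X_0,\X_1$, each of which contains a cut. In any concatenation of such words, a run of letters $\UU$ has length less than $2N$.

\emph{Step 4: the runs between cuts.} For each $j=0,\dots,r$, choose a decomposition (\ref{tree}) of $\Upsilon^{v_j}$ on $2N+rk$ intervals of length $\delta$. Call its instruments $\mathcal I^j_{y|x}$. For a history $x$ of length $\ell\le2N$ we define $q_j(\bm\mu|x)$ as follows. Continue $x$ for $rk$ steps, and compose the new maps in $r$ consecutive groups of $k$. Apply $\phi_{\mu_1},\dots,\phi_{\mu_r}$ to these groups, multiply the results, and sum over all continuations.

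These numbers are nonnegative. Summing from the last group backwards gives $\sum_{\bm\mu}q_j(\bm\mu|x)=1$. Now apply the same compositions and functionals to Eq.~(\ref{tensor}), and delete the remaining intervals with $\bar\phi$. Since $\UU^k=e^{s\M}$, we obtain
\begin{equation}
(f_{\bm\mu}|\UU^{\star\ell}|v_j)=\sum_{|x|=\ell}q_j(\bm\mu|x)\,\mathcal I^j_x,\qquad0\le\ell\le2N.
\label{run}
\end{equation}
Thus the index $\bm\mu$ required by a cut can be sampled from the classical record.

\emph{Step 5: the machine.} A label consists of the unread part of a word $w$, an index $j$, and a history $x$. Initially $w$ is drawn from $p$, $j=0$, and $x$ is empty. At each step the machine reads one letter.
\begin{itemize}
\item On the letter $\UU$, it applies the instrument $\{\mathcal I^j_{y|x}\}_y$ and appends the outcome $y$ to $x$.
\item On a cut $\X$, it applies the instrument $\{\sum_{\bm\mu}q_j(\bm\mu|x)\mathcal X_{j'\bm\mu}\}_{j'}$, replaces $j$ by the outcome $j'$, and erases $x$.
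\end{itemize}
When the word is exhausted, a new one is drawn independently from $p$. By Step 3 every history that occurs has length less than $2N$, so finitely many labels suffice.

Fix the sequence of letters, and insert Eq.~(\ref{cut}) for each cut in $(1|w_n\star\cdots\star w_1|P)$. The result is a sum of tensor products in which the maps $\mathcal X_{j'\bm\mu}$ alternate with factors $(f_{\bm\mu}|\UU^{\star\ell}|v_j)$. The last run is closed by $(1|=\sum_{\bm\mu}(f_{\bm\mu}|$. Substituting Eq.~(\ref{run}) gives precisely the sum over the paths of the machine with these letters. Averaging over the words with Eq.~(\ref{blocks}) proves Eq.~(\ref{match}) for $\M_\gamma$ whenever $N$ divides $n$. Deleting final steps with $\bar\phi$ proves it for all $n$. This establishes the Proposition.

\subsubsection*{Necessary and sufficient condition}

We now prove Theorem~\ref{main}. For a minimal model define the normalized vector
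\begin{equation}
|\pi)=\frac1r\sum_{m=0}^{r-1}\Big(\sum_\mu G_\mu\Big)^m|P).
\label{pi}
\end{equation}
Suppose that the model has classical memory. The vectors $|u)=G_{\mu_m}\cdots G_{\mu_1}|P)$ with $m<r$ span $\mathcal V$. Apply $\phi_{\mu_1},\dots,\phi_{\mu_m}$ to the first $m$ factors of a decomposition of $\Upsilon^P(s,\dots,s,\tau_1,\dots,\tau_n)$. This expresses $\Upsilon^u(\tau_1,\dots,\tau_n)$ as a nonnegative combination of elements of $\mathsf C_n$, with total weight $(1|u)$.

If $(1|u)>0$, convexity gives $u/(1|u)\in\mathsf S(\M)$. If $(1|u)=0$, all the tensors $\Upsilon^u$ vanish, and $u=0$ by observability. Hence Eq.~(\ref{pi}) is a convex combination, with strictly positive weights, of points of $\mathsf S(\M)$ that affinely span the hyperplane. It is therefore an interior point, and the Proposition applies. The converse follows from (ii) on letting $\gamma\to0$. This proves part (a).

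For part (b), call $\M$ \emph{exceptional} if $(\M,P)$ has classical memory but no equivalent Lindblad rate equation. The nonminimal generators form an algebraic set. It is a proper subset, because $\mathcal A_1\otimes Y_1+\mathcal A_2\otimes Y_2$ is minimal when $\mathcal A_1,\mathcal A_2$ are independent maps with traceless outputs and $Y_1,Y_2$ generate $\mathrm{End}\,\mathcal V$. This set is thus null and nowhere dense, and we may disregard it.

Every minimal exceptional generator belongs to one of the sets
\begin{equation}
Z_\pi=\{\M\ \text{exceptional}:\ \pi\in\mathrm{int}\,\mathsf S(\M)\},
\end{equation}
where $\pi$ now runs over a countable dense subset of the hyperplane. Each $Z_\pi$ is a Borel set. In fact, classical memory is a closed condition. The interior condition is a countable union of closed conditions, one for each radius $1/m$. So is equivalence to a rate equation, as one sees by bounding the number of labels and the coefficients. By the Proposition, a line parallel to $\K_\pi-1$ meets $Z_\pi$ at most once. Fubini's theorem shows that $Z_\pi$ has measure zero.

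Finally, suppose that $\M$ is minimal and that all nearby generators have classical memory. Take $\pi$ from Eq.~(\ref{pi}) and put $\M'=\M-\gamma(\K_\pi-1)$, with $\gamma>0$ small. The points $u/(1|u)$ used above depend continuously on the generator, so $\pi$ remains interior to $\mathsf S(\M')$. The Proposition then applies to $\M=\M'_\gamma$. Minimal exceptional generators therefore lie on the boundary of a closed set, and such a boundary is nowhere dense. This completes the proof.

Part (b) is not vacuous. In a basis of normalized vectors in which $P$ has nonnegative coordinates, the rate equations with positive definite rate matrices already fill an open set of generators.

\subsection{Composite environments}

As in Ref.~\cite{budini}, let the system and a finite system $U$ obey a joint Lindblad equation, with generator $\mathcal L$. We impose no condition on the populations and coherences of $U$. Lindblad generators form a cone with nonempty interior in the space of all $\M$, so Theorem~\ref{main}(b) applies to almost every such environment.

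For $\pi=I/d_U$, with $d_U$ the dimension of $U$, Eq.~(\ref{noise}) simply adds joint depolarization of $S$ and $U$ at rate $\gamma$. We call the resulting generator $\mathcal L_\gamma$. Let $\Sigma$ be a set of initial states of $U$ whose convex hull has $I/d_U$ in its interior, for instance the set of all states.

\begin{theorem}\label{threshold}
There is a finite $\gamma_c\ge0$ with the following properties. For $\gamma>\gamma_c$, $(\mathcal L_\gamma,\rho_U)$ is equivalent to a Lindblad rate equation for each $\rho_U\in\Sigma$. For $0\le\gamma<\gamma_c$, it fails to have classical memory for some $\rho_U\in\Sigma$. If $\Sigma$ is finite and the data are rational, $\gamma_c$ can be computed to any prescribed accuracy.
\end{theorem}

To prove this, let $\gamma_c$ be the infimum of the $\gamma\ge0$ for which $\Sigma\subset\mathsf S(\mathcal L_\gamma)$. Noise rates add, so the two properties follow from this definition and the Proposition. To see that $\gamma_c$ is finite, take as a basis of $\mathcal V$ the vertices of a simplex of unit-trace operators that contains all states in its interior. In this basis every state has positive coordinates. The entries $\pi_R\mathcal D+\mathcal L_{RR'}/\gamma$ of $1+\mathcal L_\gamma/\gamma$ are completely positive for large $\gamma$, and they define a machine.

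To compute $\gamma_c$, run two searches in parallel at a rational value of $\gamma$.

The first search tries $m=1,2,\dots$ and asks whether each $\rho_U\in\Sigma$ admits an equivalent rate equation with $m$ labels. The span argument of Step 1, applied to the direct sum of the two models, shows that it suffices to match the moments (\ref{moments}) with $n<m+r$. This is a finite system of polynomial equations and inequalities, whose solvability is decidable \cite{tarski}. Success proves $\gamma\ge\gamma_c$, and it occurs whenever $\gamma>\gamma_c$.

The second search approximates the tensors (\ref{tensor}) for rational intervals with increasing accuracy. It looks for one at positive distance from the compact semialgebraic set $\mathsf C_n$, and succeeds exactly when $\gamma<\gamma_c$.

An initial interval containing $\gamma_c$ is found by interleaving the first search over integer $\gamma$. Then run both searches at the two trisection points of the interval. At least one of them stops, and this shortens the interval by at least a third. Iteration completes the proof.

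\subsubsection*{Closed environments}

Without a Markovian reservoir the criterion is explicit and has no exceptions.

\begin{theorem}\label{closed}
Let $\mathcal L=-i[H,\bullet]$. The following are equivalent: (1) the model has classical memory for every $\rho_U$; (2) it is equivalent to a Lindblad rate equation for every $\rho_U$; (3) $H=\sum_RH_R\otimes|R\rangle\langle R|$ in some orthonormal basis of $U$.
\end{theorem}

Only the implication from (1) to (3) needs proof. Choose times $T\to\infty$ with $e^{-iHT}\to I$. By (ii), the limit of $\Upsilon(\tau_1,\tau_2,T-\tau_1-\tau_2)$ has a decomposition (\ref{tree}). Its three factors compose to the identity map, which spans an extreme ray of the completely positive cone. Hence, for each first outcome $x_1$, the map $\mathcal I_{x_1}$ followed by some channel is a multiple of the identity. It follows that $\Tr\,\mathcal I_{x_1}[Z]=0$ for traceless $Z$. Deleting the third interval, we get
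\begin{equation}
\Tr_U\,e^{\tau_2\mathcal L}\big[\rho\otimes\Tr_S\,e^{\tau_1\mathcal L}[Z\otimes\rho_U]\big]=0
\label{nosignal}
\end{equation}
for all $\rho$, $\rho_U$, $\tau_1$ and $\tau_2$.

Write $H=I\otimes H_U+\sum_\alpha V_\alpha\otimes B_\alpha$, with $V_\alpha$ traceless, Hermitian and orthonormal. Take $Z=V_\alpha$ and differentiate Eq.~(\ref{nosignal}) at $\tau_1=0$. This gives $\Tr_U\,e^{\tau_2\mathcal L}[\rho\otimes Y]=0$, where $Y=[B_\alpha,\rho_U]$.

The first order in $\tau_2$ reads $\sum_\beta[V_\beta,\rho]\Tr(B_\beta Y)=0$. Since $\rho$ and $\rho_U$ are arbitrary, the $B_\alpha$ commute. Then $\Tr(B_\beta B_{\beta'}Y)=0$, and the second order reduces to $\sum_\beta[V_\beta,\rho]\Tr([B_\beta,H_U]Y)=0$. In particular $[B_\alpha,[B_\alpha,H_U]]=0$, which for Hermitian $B_\alpha$ implies $[B_\alpha,H_U]=0$. A common eigenbasis of $H_U$ and the $B_\alpha$ gives (3).

Thus, for closed environments, the decoupling assumption of Ref.~\cite{budini} is necessary. Theorem~\ref{closed} also proves Conjecture 1 of Ref.~\cite{goswami} in finite dimension, when its hypothesis is required for all initial states of the environment.

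\subsection{Quantum random walk}

Ref.~\cite{budini} singled out a subclass of Eq.~(\ref{LRE}) in which the label follows an autonomous Markov chain. The system has a Lindblad evolution in each label, and undergoes a channel $\mathcal E_R$ on leaving $R$. The tensors of such a walk are mixtures of products of channels. Processes with this property are called \emph{mixed memoryless} \cite{taranto}.

The converse holds in the same sense as before: \emph{a minimal model is mixed memoryless for all intervals if and only if $(\M_\gamma,P)$ is equivalent to a quantum random walk for every $\gamma>0$.}

These mixtures form a compact convex set, which gives one direction. For the other, conditioning only changes the weights of a mixture, so the argument following Eq.~(\ref{pi}) holds within this class. In Step 4 we can then take each $\mathcal I^j_{y|x}$ to be a multiple of a channel.

For traceless $Z$, the functional $\psi_Z(\mathcal A)=\Tr\,\mathcal A[Z]$ vanishes on channels. Hence $(1|\mathfrak A\,\psi_Z(e^{\tau\M})\,\mathfrak A|P)=0$, and minimality gives $\psi_Z(e^{\tau\M})=\psi_Z(\M)=0$. Since also $\psi_Z(\K_\pi)=0$, the maps (\ref{cutmaps}) of both cuts are multiples of channels. The machine therefore has entries $t_{RR'}\mathcal E_{RR'}$, with $t$ a stochastic matrix and $\mathcal E_{RR'}$ channels. Take as a new label the pair formed by the present label and the next one. The channel then depends only on the label being left, and a jump from a label to itself is a Lindblad term of that label. This is a quantum random walk.

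\section{Non-Markovian dynamics}

Often only the solution map $\Lambda_t:\rho_S(0)\mapsto\rho_S(t)$ is prescribed. Let $\Lambda_t$ preserve Hermiticity and trace, with $\Lambda_0=1$. We call it \emph{rational} if its matrix elements are finite sums of terms $t^me^{zt}$, and \emph{relaxing} if it has a limit $\Lambda_\infty$. Every solution map of Eq.~(\ref{LRE}) is rational.

We use the notion of B\"acker, Beyer and Strunz \cite{backer}, for any number of times. The map has \emph{classical memory} if, for all $0<t_1<\dots<t_n$, there are instruments as in Eq.~(\ref{tree}) such that
\begin{equation}
\Lambda_{t_\ell}=\sum_{x_1,\dots,x_\ell}\mathcal I_{x_\ell|x_1\dots x_{\ell-1}}\circ\cdots\circ\mathcal I_{x_1},\qquad\ell\le n .
\label{mapCM}
\end{equation}

\begin{theorem}\label{maps}
Fix $\kappa>0$. A rational relaxing map $\Lambda_t$ has classical memory if and only if, for every $p\in(0,1)$,
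\begin{equation}
\Lambda^{p}_t=(1-p)\Lambda_t+p\,e^{\kappa t(\mathcal D-1)}
\end{equation}
is the solution map of a Lindblad rate equation.
\end{theorem}

This is a quantum counterpart of O'Cinneide's characterization of phase-type distributions \cite{ocinneide}. The ``if'' part follows from (ii) as $p\to0$. For the other part we build a machine with two branches. The first approximates $\Lambda_t$, and the second cancels the error.

Write $\Lambda_t=\Lambda_\infty+c(e^{tA}b)$. Here $b$ is the function $\Lambda_t-\Lambda_\infty$, $A$ is differentiation on the finite-dimensional real span of $b$ and its derivatives, and $c$ is evaluation at $t=0$. The maps in the range of $c$ have traceless outputs, and the eigenvalues of $A$ have negative real parts. For $\delta<1/\kappa$ put $B=1+\delta A$ and $m_n=1-(1-\kappa\delta)^n$. By Eq.~(\ref{poisson}), it suffices to find a machine whose first $n$ steps compose to
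\begin{equation}
(1-p)[\Lambda_\infty+c(B^nb)]+p\,[(1-m_n)1+m_n\mathcal D].
\label{target}
\end{equation}

With probability $1-p$, the machine runs the instruments of Eq.~(\ref{mapCM}) for the times $\delta,\dots,N\delta$, and then does nothing. The second branch, of probability $p$, must therefore produce
\begin{equation}
\mathcal F_n=(1-m_n)1+m_n\mathcal D+\Delta_n,\qquad
\Delta_n=\frac{1-p}{p}\big[\Lambda_\infty+c(B^nb)-\Lambda_{\delta\min(n,N)}\big].
\end{equation}
Choose Hermitian operators $O_i$ such that $\rho=\sum_i\Tr(E_i\rho)O_i$ for all $\rho$. For any $\Delta\in\mathfrak H$ with traceless outputs,
\begin{equation}
(\mathcal D+\Delta)[\rho]=\sum_i\Tr(E_i\rho)\,\omega_i(\Delta),\qquad\omega_i(\Delta)=I/d+\Delta[O_i].
\label{prepare}
\end{equation}
There is a $\zeta>0$ such that all the $\omega_i(\Delta)$ are states when $\|\Delta\|\le\zeta$.

\emph{Steps $n\le N$.} Choose a Lyapunov inner product, with $\langle y,Ay\rangle\le-2a\|y\|^2$ and $a>0$. For small $\delta$, both $B$ and $e^{\delta A}$ have norm at most $e^{-a\delta}$. A telescoping sum, together with $m_n\ge1-e^{-\kappa n\delta}$, gives
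\begin{equation}
\|B^n-e^{n\delta A}\|\le Cn\delta^2e^{-a(n-1)\delta}\le C'\delta\,m_n,
\end{equation}
with constants independent of $n$ and $\delta$. We can thus fix $\delta$, independently of $N$, so that $\|\Delta_n\|\le\zeta m_n$ for $n\le N$.

At each step, if the system has not yet been measured, the second branch measures $\{E_i\}$ with probability $\kappa\delta$ and stores the outcome. If an outcome $i$ is stored, step $n$ ends by preparing $\omega_i(\Delta_n/m_n)$. The probability of a measurement within $n$ steps is $m_n$, so Eq.~(\ref{prepare}) yields $\mathcal F_n$.

\emph{Steps $n>N$.} Put $\tilde B=B\oplus(1-\kappa\delta)$, $\tilde b=(b,1)$, and $\tilde c(y,\xi)=\frac{1-p}{p}c(y)+\xi(1-\mathcal D)$. Then
\begin{equation}
\mathcal F_n=\mathcal D+\Delta_*+\tilde c(\tilde B^n\tilde b),\qquad\Delta_*=\frac{1-p}{p}(\Lambda_\infty-\Lambda_{N\delta}).
\end{equation}
Let $Q_0$ be a polytope with $0$ in its interior. Since $\tilde B^n\to0$, there is an $l\ge1$ with $\tilde B^lQ_0\subset Q_0$. The convex hull $Q$ of $Q_0,\dots,\tilde B^{l-1}Q_0$ is a polytope with $\tilde BQ\subset Q$. Rescale it so that $\|\tilde c(z)\|\le\zeta/2$ on $Q$. Now choose $N$ so large that $\tilde B^{N+1}\tilde b\in Q$ and $\|\Delta_*\|\le\zeta/2$.

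Express $\tilde B^{N+1}\tilde b$, and $\tilde Bz$ for each vertex $z$ of $Q$, as convex combinations of vertices. The coefficients define a finite Markov chain $z_n$, $n>N$, whose mean is $\tilde B^n\tilde b$. At step $N+1$ the machine measures the system, if it has not done so before. At every step $n>N$ it prepares $\omega_i(\Delta_*+\tilde c(z_n))$. Averaging Eq.~(\ref{prepare}) over the chain gives $\mathcal F_n$.

The machine counts steps only up to $N+1$, so it is finite. It reproduces Eq.~(\ref{target}) for all $n$, which proves Theorem~\ref{maps}.

\subsection{Dephasing environment}

Our first example shows that the noise in Theorem~\ref{main}(a) and the exceptional set in Theorem~\ref{main}(b) cannot be dropped. The system is a qubit. The system $U$ is a driven two-level atom that starts in its ground state $|g\rangle$, and each of its emissions flips the phase of the qubit:
\begin{equation}
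\mathcal L[\bullet]=-\frac{i\Omega}{2}[I\otimes\sigma_x,\bullet]+\Gamma\Big(L\bullet L^\dagger-\frac12\{L^\dagger L,\bullet\}_+\Big),\qquad L=\sigma_z\otimes|g\rangle\langle e|,
\end{equation}
with $\Omega,\Gamma>0$. This is a bystander environment in the sense of Ref.~\cite{bystander}. For any initial state of the atom, its tensors are mixtures over the emission times of products of unitary channels. Hence $\gamma_c=0$, and $\mathcal L_\gamma$ has an exact rate equation for every $\gamma>0$. We show that \emph{at $\gamma=0$ such an equation exists if and only if $\Omega\le\Gamma/2$.}

Let $|\pm\rangle$ be the eigenstates of $\sigma_x$ of the qubit. Define $\chi_\pm(\mathcal A)=\langle\pm|\mathcal A[|+\rangle\langle+|]|\pm\rangle$ and $A_\pm=\chi_\pm(\M)$. By Eq.~(\ref{moments}), equivalent models have the same function
\begin{equation}
w(t)=(1|A_-e^{tA_+}|P).
\end{equation}
In a Lindblad rate equation, all entries of $A_-$ and the off-diagonal entries of $A_+$ are nonnegative. For large $\lambda$, the Taylor coefficients of $e^{\lambda t}w(t)$ are then nonnegative. So $w$ either vanishes identically or is positive for all $t>0$.

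For the atom, $w$ is the waiting time density of resonance fluorescence \cite{carmichael}. With $\nu^2=\Omega^2-\Gamma^2/4$, this density and its Laplace transform are
\begin{equation}
w(t)=\frac{\Gamma\Omega^2}{\nu^2}e^{-\Gamma t/2}\sin^2\frac{\nu t}{2},\qquad
w(u)=\frac{\Gamma\Omega^2/2}{(u+\Gamma/2)(u^2+\Gamma u+\Omega^2)} .
\end{equation}
For $\Omega>\Gamma/2$ the density vanishes at $t=2\pi/\nu$, so no rate equation exists. For $\Omega\le\Gamma/2$ it is a convolution of three exponential densities, with rates $\Gamma/2$ and $\Gamma/2\pm\sqrt{\Gamma^2/4-\Omega^2}$. The emissions form a renewal process. A cycle of three labels with these rates, with a phase flip in its last transition, therefore reproduces all the tensors. This holds although the drive couples the populations and coherences of the atom.

For $\Omega>\Gamma/2$, the number $m$ of labels must diverge as $\gamma\to0$. We use a spectral argument like that of Ref.~\cite{fanizza}. The matrix $A_+$ of the atom is diagonalizable, with eigenvalues $-\Gamma/2$ (twice) and $-\Gamma/2\pm i\nu$. With noise, all poles of $w(u)$ thus have real part $-\Gamma/2+O(\gamma)$, and one has imaginary part $\nu+O(\gamma)$.

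In an equivalent rate equation, discard the labels that do not contribute to $w$. Each remaining entry of $e^{tA_+}$ is bounded by a multiple of $w(t+2)$. The largest real part $z_0$ of an eigenvalue of $A_+$ is then at most $-\Gamma/2+O(\gamma)$. Every eigenvalue $z$ of a matrix of order at most $m$ with nonnegative off-diagonal entries satisfies $|\mathrm{Im}\,z|\le(z_0-\mathrm{Re}\,z)\cot(\pi/m)$ \cite{dynkin}. It follows that $m\ge\mathrm{const}/\gamma$. In particular, the number of labels in Theorem~\ref{main} cannot be bounded in terms of $d$ and $r$.

\subsection{Depolarizing reservoir}

Every unital qubit channel is a mixture of unitary channels \cite{landau}. Given times $t_\ell$, draw a unitary $W_\ell$ from such a mixture for $\Lambda_{t_\ell}$, and apply $W_\ell W_{\ell-1}^\dagger$ at step $\ell$, with $W_0=I$. This realizes Eq.~(\ref{mapCM}), as observed in Ref.~\cite{backer}. For unital qubit maps, the condition in Theorem~\ref{maps} is therefore just complete positivity.

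The admixture can be removed when positivity is strict. \emph{Let $\Lambda_t$ be a rational relaxing unital qubit map. Suppose that its Choi matrix is positive definite for $0<t\le\infty$, and that the $3\times3$ rate matrix of $\dot\Lambda_0$ is positive definite. Then $\Lambda_t$ is the solution map of a Lindblad rate equation.}

Indeed, put $\Lambda'_t=[\Lambda_t-p\,e^{\kappa t(\mathcal D-1)}]/(1-p)$. In the basis $I,\sigma_x,\sigma_y,\sigma_z$, its Choi matrix has the block form
\begin{equation}
\begin{pmatrix}1+O(t)&O(t)\\O(t)&t\,a'+O(t^2)\end{pmatrix},
\end{equation}
uniformly for small $p$, where $a'$ tends to the rate matrix of $\dot\Lambda_0$ as $p\to0$. A Schur complement shows that this matrix is positive on an interval $(0,t_0]$ that does not depend on $p$. By compactness it is also positive on $[t_0,\infty]$ for small $p$. Theorem~\ref{maps}, applied to $\Lambda'_t$, gives the claim.

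For isotropic depolarization, $\Lambda_t=h(t)\,1+[1-h(t)]\mathcal D$, complete positivity means $-1/3\le h\le1$. Every rational relaxing $h$ with
\begin{equation}
h(0)=1,\qquad\dot h(0)<0,\qquad-\tfrac13<h(t)<1\quad(0<t\le\infty)
\end{equation}
is produced exactly by Eq.~(\ref{LRE}). An example is $h(t)=e^{-\lambda t}\cos^2\omega t$ with $\lambda>0$. For $\lambda\ll\omega$, the qubit repeatedly becomes completely mixed and then almost recovers its initial state.

Unitality matters here. Zero-temperature amplitude damping with revivals violates Eq.~(\ref{mapCM}) \cite{backer}. By (ii), it is not even a limit of solution maps of Lindblad rate equations.

\section{Summary and Conclusions}

We have obtained a converse to the derivations and positivity conditions of Ref.~\cite{budini}. For almost every dynamics with a finite-dimensional linear memory, classical memory is equivalent to an exact Lindblad rate equation. In the remaining cases the equivalence is restored by arbitrarily weak noise. Classical simulations that may differ for each set of times can thus be replaced by a single finite equation with constant rates.

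For composite environments this gives a sharp noise threshold, which is computable for finite sets of initial states. For closed environments the criterion is an explicit condition on the Hamiltonian. Parallel results identify quantum random walks with mixed memoryless processes, and characterize the relaxing solution maps up to an arbitrarily small admixture.

Two questions remain open. We have not classified the exceptional generators, which the dephasing example shows to exist. Our constructions also make no attempt at economy, and we have not determined the smallest number of labels or the cost of computing the threshold.

\end{document}
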